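# Dyson series and the minimal dilation of a completely positive semigroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arveson proved that the minimal $E_0$-dilation of a unital completely positive semigroup on $\mathcal B(H)$ with bounded generator $L$ is completely spatial, and that its index is the rank of $L$. We give a short proof. The Dyson series of $e^{tL}$ produces a dilation that is cocycle conjugate to a CCR flow by construction, and one pointwise limit shows that this dilation is minimal. The same limit yields the covariance function and the index of $e^{tL}$, whether or not the semigroup is unital.

## Introduction

In [4], Arveson determined the minimal dilation of a unital completely positive semigroup with bounded generator. Unless the semigroup consists of automorphisms, this dilation is cocycle conjugate to the CAR/CCR flow whose index is the rank of the generator. Powers [15] treated matrix algebras independently. Arveson's proof classifies the units by means of a symbol calculus, shows that the covariance function determines a bounded generator, and establishes norm continuity for dominated semigroups. It then passes to the dilation through the lifting and index theorems of [3]. Bhat [7] obtained the minimal dilation from Hudson–Parthasarathy cocycles, and Barreto, Bhat, Liebscher and Skeide [5] gave a more general treatment using Hilbert modules.

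Here we write the dilation down and check that it is minimal (Theorem 4.1). The Dyson series expresses $e^{tL}$ through an operator-valued function on the configuration space underlying Fock space. Minimality means that products of matrix coefficients of this function are total (Theorem 2.3). They are total because the $n$th tensor power of a normalized coefficient at time $t/n$ converges pointwise to a multiple of an exponential vector. The proof occupies §§1, 2 and 4. It needs no stochastic calculus, Hilbert modules, dominated semigroups or classification theorem. Its outside inputs are the Lindblad form, which defines the rank, the uniqueness of minimal dilations, and standard facts about Fock space and the CCR flow. In §3, which §4 does not use, we also recover the other principal result of [4], the description of the units and the covariance function.

The ingredients have a history. The expansion in §1 is the one used by Davies [10], and the inductive limit in §4 is that of Bhat and Skeide [8]. Units are constructed as Trotter products in [1, 5, 13]. The closest precedent known to us for Theorem 2.3 is the proof by Franz, Schürmann and Skeide that the vacuum is cyclic for a quantum Lévy process (see [11, 16]). Our contribution is to apply this idea to the scalar coefficients of the Dyson series, where the limit can be read off one configuration at a time, and to deduce the whole theorem from it.

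## 1. Bounded generators, Fock space, and the Dyson kernel

Let $H\ne\{0\}$ be a separable Hilbert space. Inner products are linear in the first variable, and $\zeta\eta^*$ denotes the operator $\xi\mapsto\langle\xi,\eta\rangle\zeta$. We fix a semigroup $P_t=e^{tL}$ of normal completely positive maps on $\mathcal B(H)$ whose generator $L$ is bounded. It is not assumed unital until §4.

By the theorem of Lindblad [14] and Christensen–Evans [9], $L$ is the sum of a normal completely positive map and a map $x\mapsto kx+xk^*$. Taking Kraus operators, we have

$$L(x)=\sum_{j\in J}v_jxv_j^*+kx+xk^*, \tag{1.1}$$

where $J$ is countable and $\sum v_jv_j^*$ converges strongly. For $z\in\ell^2=\ell^2(J)$ put $v(z)=\sum z_jv_j$. We may assume that

$$c\mathbf 1+v(z)=0\ \Longrightarrow\ c=0\text{ and }z=0. \tag{1.2}$$

Indeed, Kraus operators taken from a minimal Stinespring representation make $v$ injective. If $\mathbf 1$ lies in the range of $v$, a unitary change of basis in $\ell^2$ makes one $v_j$ equal to a scalar $\mu\mathbf 1$. We then delete it and add $\frac12|\mu|^2\mathbf 1$ to $k$.

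**Definition 1.3.** The **rank** of $L$ is the cardinality $r\in\{0,1,\dots,\infty\}$ of $J$.

This is the definition in [4], where $v(\ell^2)$ is called $\mathcal E$. Either of Theorems 3.1 and 4.1 shows that $r$ does not depend on the choices made.

We use Guichardet's model of Fock space [12]. For $0\le t\le\infty$, let $\Omega_t$ be the set of finite words

$$\sigma=(s_1,j_1)\cdots(s_m,j_m),\qquad 0\le s_1<\dots<s_m<t,\quad j_i\in J,\quad m\ge0 .$$

It carries Lebesgue measure in the times and counting measure in the labels, and the empty word $\emptyset$ has mass $1$. Then $\Gamma_t=L^2(\Omega_t)$ is the symmetric Fock space over $L^2([0,t);\ell^2)$. Its vacuum $\delta_t$ is the indicator function of $\{\emptyset\}$.

For $\sigma\in\Omega_s$ and $\tau\in\Omega_t$ with $s<\infty$, let $\sigma\tau$ be $\sigma$ followed by the translate of $\tau$ by $s$. This is an associative, measure-preserving bijection $\Omega_s\times\Omega_t\to\Omega_{s+t}$, and we use it to identify

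$$\Gamma_s\otimes\Gamma_t=\Gamma_{s+t}. \tag{1.4}$$

The exponential vector of $g\in L^2([0,t);\ell^2)$ is $\varepsilon(g)(\sigma)=\prod_i g_{j_i}(s_i)$. These vectors are total in $\Gamma_t$. They satisfy $\langle\varepsilon(g),\varepsilon(h)\rangle=e^{\langle g,h\rangle}$, and so depend continuously on $g$. We write $\varepsilon_t(z)$ when $g$ is the constant $z\in\ell^2$. Since step functions are dense, for $0<t<\infty$ the vectors

$$\varepsilon_{t_1}(z_1)\otimes\dots\otimes\varepsilon_{t_n}(z_n),\qquad t_1+\dots+t_n=t, \tag{1.5}$$

are total in $\Gamma_t$.

Recall Dyson's formula, valid in any unital Banach algebra:

$$e^{t(A+B)}=\sum_{m\ge0}\ \int_{0\le s_1<\dots<s_m<t}e^{s_1A}Be^{(s_2-s_1)A}\cdots Be^{(t-s_m)A}\,ds . \tag{1.6}$$

For finite $t$, define the **Dyson kernel** $W_t:\Omega_t\to\mathcal B(H)$ by

$$W_t(\sigma)=e^{s_1k}v_{j_1}e^{(s_2-s_1)k}\cdots v_{j_m}e^{(t-s_m)k},\qquad W_t(\emptyset)=e^{tk}.$$

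**Proposition 1.7.** *The formula $(V_t\xi)(\sigma)=W_t(\sigma)^*\xi$ defines a bounded operator $V_t:H\to\Gamma_t\otimes H$, and*

$$P_t(x)=V_t^*(\mathbf 1\otimes x)V_t,\qquad V_{s+t}=(\mathbf 1_{\Gamma_s}\otimes V_t)V_s. \tag{1.8}$$

*Proof.* Apply (1.6) to the maps $A(x)=kx+xk^*$ and $B(x)=\sum v_jxv_j^*$. For $x\ge0$, Tonelli's theorem gives

$$\langle P_t(x)\xi,\xi\rangle=\int_{\Omega_t}\langle xW_t(\sigma)^*\xi,W_t(\sigma)^*\xi\rangle\,d\sigma .$$

Hence $V_t$ is bounded and the first identity holds. The second restates $W_{s+t}(\sigma\tau)=W_s(\sigma)W_t(\tau)$. ∎

## 2. Totality of the coefficients

Let $\mathcal F$ be the space of functionals on $\mathcal B(H)$ given by finite sums $\omega(x)=\sum_i\langle x\xi_i,\eta_i\rangle$. Each $\omega\in\mathcal F$ defines a **coefficient** $w_t^\omega\in\Gamma_t$ and a vector $z_\omega\in\ell^2$ by

$$w^\omega_t(\sigma)=\omega(W_t(\sigma)^*),\qquad z_\omega=(\omega(v_j^*))_{j\in J}.$$

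Note that $\omega(v(y)^*)=\langle z_\omega,y\rangle$ for $y\in\ell^2$. For $a,b\in\mathcal B(H)$ we have

$$\sum_{i,l}\langle a(\eta_l\eta_i^*)b^*\xi_i,\xi_l\rangle=\omega(b^*)\overline{\omega(a^*)}. \tag{2.1}$$

Taking $a=b=W_t(\sigma)$ and integrating gives

$$\|w_t^\omega\|^2=\sum_{i,l}\langle P_t(\eta_l\eta_i^*)\xi_i,\xi_l\rangle=|\omega(\mathbf 1)|^2+O(t)\qquad(t\to0). \tag{2.2}$$

Let $N_t$ be the closure in $\Gamma_t$ of $\{w_t^\omega:\omega\in\mathcal F\}$. The results of §§3 and 4 both rest on the following fact.

**Theorem 2.3.** *For every $t>0$, the subspaces $N_{t_1}\otimes\dots\otimes N_{t_n}$, with $t_i>0$ and $t_1+\dots+t_n=t$, span a dense subspace of $\Gamma_t$.*

Condition (1.2) enters through a lemma.

**Lemma 2.4.** *The set $\{z_\omega:\omega\in\mathcal F,\ \omega(\mathbf 1)=1\}$ is dense in $\ell^2$.*

*Proof.* Suppose $(c,y)\in\mathbb C\oplus\ell^2$ is orthogonal to every pair $(\omega(\mathbf 1),z_\omega)$. Then every $\omega\in\mathcal F$ annihilates $(c\mathbf 1+v(y))^*$, so $(c,y)=0$ by (1.2). These pairs therefore form a dense subspace. Given $z$, approximate $(1,z)$ by such pairs and divide $\omega$ by $\omega(\mathbf 1)$. ∎

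*Proof of Theorem 2.3.* Let $F_t$ be the closed span of the subspaces in question. Fix $\omega\in\mathcal F$ with $\omega(\mathbf 1)=1$, and put

$$g_n=(w^\omega_{t/n})^{\otimes n}\in F_t .$$

By (2.2), $\|g_n\|^2=(1+O(1/n))^n$, so the sequence is bounded.

Fix a word $\sigma=(s_1,j_1)\cdots(s_m,j_m)$ in $\Omega_t$. For large $n$, its times lie in $m$ different intervals of the partition of $[0,t)$ into $n$ equal parts. Consequently

$$g_n(\sigma)=\omega(e^{tk^*/n})^{\,n-m}\prod_{i=1}^m\omega\big(e^{a_ik^*}v_{j_i}^*e^{b_ik^*}\big)$$

for some $a_i,b_i\in[0,t/n]$. Since $\omega(e^{tk^*/n})=1+t\omega(k^*)/n+O(n^{-2})$, we obtain

$$g_n(\sigma)\longrightarrow e^{t\omega(k^*)}\prod_{i=1}^m\omega(v_{j_i}^*)=e^{t\omega(k^*)}\,\varepsilon_t(z_\omega)(\sigma).$$

A bounded sequence in $L^2$ that converges pointwise converges weakly to the same limit, and $F_t$ is weakly closed. Thus $\varepsilon_t(z_\omega)\in F_t$.

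By Lemma 2.4 and continuity, $\varepsilon_t(z)\in F_t$ for all $z\in\ell^2$ and all $t>0$. Since $F_s\otimes F_t\subseteq F_{s+t}$, the space $F_t$ contains the total set (1.5). ∎

## 3. Units and the index

We recall the definitions from [3, 4]. The Hilbert space $\mathcal E_P(t)$ consists of the operators $a$ such that $x\mapsto cP_t(x)-axa^*$ is completely positive for some $c\ge0$. The least such $c$ is the squared norm of $a$. A **unit** of $P$ is a strongly continuous semigroup $T$ on $H$ such that $T(t)\in\mathcal E_P(t)$ has squared norm at most $e^{\beta t}$, for some real $\beta$ and all $t>0$.

The **covariance function** $c_P$ is defined on pairs of units by

$$e^{tc_P(T,T')}=\lim_\pi\prod_i\langle T(t_i),T'(t_i)\rangle_{\mathcal E_P(t_i)} .$$

Here $\pi$ runs through the finite partitions of $[0,t]$, directed by refinement, and the $t_i$ are the lengths of its intervals. The **index** $d_*(P)$ is the dimension of the Hilbert space obtained from the form

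$$\sum_{T,T'}\varphi(T)\overline{\psi(T')}\,c_P(T,T')$$

on the finitely supported functions on the set of units whose values sum to zero.

**Theorem 3.1** (Arveson [4, Theorem 2.3]). *The formula*

$$T_{c,z}(t)=e^{ct}e^{t(k+v(z))}$$

*defines a bijection from $\mathbb C\times\ell^2$ onto the set of units of $P$. Moreover,*

$$c_P(T_{c,z},T_{c',z'})=c+\overline{c'}+\langle z,z'\rangle,\qquad d_*(P)=r .$$

We first realize $\mathcal E_P(t)$ inside $\Gamma_t$. For $f\in\Gamma_t$, define $\theta_t(f)\in\mathcal B(H)$ by $\theta_t(f)\xi=V_t^*(f\otimes\xi)$. Equivalently, $\theta_t(f)$ is the weak integral $\int f(\sigma)W_t(\sigma)\,d\sigma$. Then

$$\omega(\theta_t(f)^*)=\langle w_t^\omega,f\rangle,\qquad \theta_t(\varepsilon_t(z))=e^{t(k+v(z))}. \tag{3.2}$$

The second identity is (1.6) with $A=k$ and $B=v(z)$. The first shows that $\ker\theta_t=N_t^\perp$. The next lemma is a concrete form of [3, Proposition 1.7].

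**Lemma 3.3.** *The map $x\mapsto cP_t(x)-axa^*$ is completely positive if and only if $a=\theta_t(f)$ for some $f$ with $\|f\|^2\le c$. Hence $\theta_t$ maps $N_t$ unitarily onto $\mathcal E_P(t)$.*

*Proof.* Given such an $f$, the map is $x\mapsto V_t^*\big((c\mathbf 1-ff^*)\otimes x\big)V_t$, which is completely positive. Conversely, apply the map to the positive operator matrix $(\eta_l\eta_i^*)$. By (2.1) and (2.2), $|\omega(a^*)|^2\le c\|w_t^\omega\|^2$ for all $\omega\in\mathcal F$. The Riesz lemma gives $f$ with $\|f\|^2\le c$ and $\omega(a^*)=\langle w_t^\omega,f\rangle$. By (3.2), $a=\theta_t(f)$. ∎

*Proof of Theorem 3.1.* We have $T_{c,z}(t)=\theta_t(e^{ct}\varepsilon_t(z))$, so $T_{c,z}$ is a unit by Lemma 3.3. The parametrization is injective by (1.2).

Now let $T$ be any unit, and write $T(t)=\theta_t(f_t)$ with $\|f_t\|^2\le e^{\beta t}$. The Schwarz inequality on $\Omega_t\setminus\{\emptyset\}$ gives

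$$\|T(t)-f_t(\emptyset)e^{tk}\|\le\|f_t\|\,\|P_t(\mathbf 1)-e^{tk}e^{tk^*}\|^{1/2}\longrightarrow0\qquad(t\to0).$$

Since $T(t)\to\mathbf 1$ strongly, it follows that $f_t(\emptyset)\to1$, and then that $T(t)\to\mathbf 1$ in norm. Thus $T(t)=e^{t(k+b)}$ for some bounded $b$.

Let $\omega(\mathbf 1)=1$. By (1.1), (2.1) and (2.2), the derivative of $\|w_t^\omega\|^2$ at $0$ is $\|z_\omega\|^2+2\operatorname{Re}\omega(k^*)$. The inequality $|\omega(T(t)^*)|^2\le e^{\beta t}\|w_t^\omega\|^2$ is an equality at $t=0$, so differentiation gives

$$2\operatorname{Re}\omega(b^*)\le\beta+\|z_\omega\|^2 .$$

Fix $\omega_0$ with $\omega_0(\mathbf 1)=1$, and take $\omega=\omega_0+\rho$ where $\rho(\mathbf 1)=0$. Then $\operatorname{Re}\rho(b^*)$ is bounded above for $\|z_\rho\|\le1$, so $|\rho(b^*)|\le C\|z_\rho\|$ by homogeneity. The Riesz lemma gives $z\in\ell^2$ with

$$\rho(b^*)=\langle z_\rho,z\rangle=\rho(v(z)^*)\qquad\text{whenever }\rho(\mathbf 1)=0 .$$

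Hence $b-v(z)$ is a scalar $c\mathbf 1$, and $T=T_{c,z}$.

For the covariance function, let $q_t$ be the projection onto $N_t$, and put $q_\pi=q_{t_1}\otimes\dots\otimes q_{t_n}$. The range of $V_t$ lies in $N_t\otimes H$, so (1.8) implies $N_{s+t}\subseteq N_s\otimes N_t$. The projections $q_\pi$ therefore increase with $\pi$, and their limit is $\mathbf 1$ by Theorem 2.3. By Lemma 3.3,

$$\prod_i\langle T_{c,z}(t_i),T_{c',z'}(t_i)\rangle_{\mathcal E_P(t_i)}=e^{t(c+\overline{c'})}\langle q_\pi\varepsilon_t(z),\varepsilon_t(z')\rangle\longrightarrow e^{t(c+\overline{c'}+\langle z,z'\rangle)} .$$

Finally, a finitely supported $\varphi$ with sum zero has squared length $\|\sum\varphi(T_{c,z})z\|^2$. Every vector of $\ell^2$ arises as such a sum, so $d_*(P)=r$. ∎

## 4. The minimal dilation

From now on $P$ is unital, so each $V_t$ is an isometry. A **dilation** of $P$ is an $E_0$-semigroup $\alpha$ on $\mathcal B(K)$, with $K\supseteq H$, such that

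$$\alpha_t(p)\ge p,\qquad p\,\alpha_t(x)\,p=P_t(x)\qquad(x\in\mathcal B(H)=p\mathcal B(K)p),$$

where $p$ is the projection onto $H$. It is **minimal** if the vectors

$$\alpha_{s_n}(x_n)\cdots\alpha_{s_1}(x_1)\xi,\qquad s_i\ge0,\quad x_i\in\mathcal B(H),\quad\xi\in H,$$

are total in $K$. By [2, Theorem B], this agrees with the notion used in [4].

Two $E_0$-semigroups $\alpha,\alpha'$ are **cocycle conjugate** if, after a unitary identification of their Hilbert spaces, $\alpha_t(x)=C_t\alpha'_t(x)C_t^*$ for a strongly continuous family of unitaries satisfying $C_{t+s}=C_t\alpha'_t(C_s)$. The **CCR flow** of rank $r\ge1$ is the semigroup $x\mapsto\mathbf 1_{\Gamma_t}\otimes x$ on $\mathcal B(\Gamma_\infty)$, defined using $\Gamma_\infty=\Gamma_t\otimes\Gamma_\infty$.

We use two standard facts.

* Any two minimal dilations of $P$ are conjugate [6, Theorem 4.7].
* The CCR flow of rank $r$ has index $r$ and is completely spatial, meaning that products of its units span its intertwining spaces. Both properties are invariant under cocycle conjugacy [1].

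**Theorem 4.1** (Arveson [4, Corollary 2.17, Theorem 4.8, Corollary 4.21]). *Let $P$ be a unital semigroup of normal completely positive maps on $\mathcal B(H)$, with bounded generator of rank $r$. Its minimal dilation is completely spatial and has index $r$. If $P$ is not a semigroup of automorphisms, then $r\ge1$ and the minimal dilation is cocycle conjugate to the CCR flow of rank $r$.*

By a **factorization** of a separable Hilbert space $K$ we mean a family of unitaries $U_t:\Gamma_t\otimes K\to K$, $t\ge0$, with two properties:

* $U_{s+t}=U_s(\mathbf 1\otimes U_t)$;
* the isometries $S_t\zeta=U_t(\delta_t\otimes\zeta)$ tend strongly to $\mathbf 1$ as $t\to0$.

The identifications (1.4) form a factorization of $\Gamma_\infty$, because there $S_t$ is translation by $t$, and translation is strongly continuous on $L^2$. The following lemma is the relevant case of Arveson's observation [1] that an $E_0$-semigroup is determined up to cocycle conjugacy by its product system.

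**Lemma 4.2.** *A factorization defines an $E_0$-semigroup by $\alpha_t(x)=U_t(\mathbf 1\otimes x)U_t^*$. Two factorizations of spaces of equal dimension define cocycle conjugate semigroups.*

*Proof.* We may take the two factorizations $U,U'$ to act on the same space. Put $C_t=U_tU_t'^*$. The composition rule shows that $\alpha$ and $\alpha'$ are semigroups of normal unital endomorphisms, and that

$$\alpha_t(x)=C_t\alpha_t'(x)C_t^*,\qquad C_{t+s}=U_t(\mathbf 1\otimes C_s)U_t'^*=C_t\alpha'_t(C_s).$$

Only continuity remains. For $y\in\mathcal B(K)$, the operator $Y=U_t(\mathbf 1\otimes y)U_t'^*$ satisfies $S_t^*YS_t'=y$. Hence, for unit vectors $\xi,\eta$,

$$|\langle(Y-y)\xi,\eta\rangle|\le\|y\|\,\big(\|\xi-S_t'\xi\|+\|\eta-S_t\eta\|\big).$$

Taking $U'=U$ and $y=\alpha_s(x)$ gives $Y=\alpha_{t+s}(x)$, so $s\mapsto\langle\alpha_s(x)\xi,\eta\rangle$ is uniformly continuous. Taking $y=C_s$ gives $Y=C_{t+s}$, so $C$ is weakly continuous. A weakly continuous family of unitaries is strongly continuous. ∎

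*Proof of Theorem 4.1.* If $r=0$, then $L(\mathbf 1)=0$ gives $k^*=-k$, and $P_t(x)=e^{tk}xe^{-tk}$. This automorphism semigroup is its own minimal dilation. Its intertwining spaces are $\mathbb Ce^{tk}$, so it is completely spatial of index $0$. Assume from now on that $r\ge1$.

Put $K_t=\Gamma_t\otimes H$, so that $K_0=H$. Embed $K_s$ in $K_{s+t}$ by the isometry

$$f\otimes\xi\longmapsto f\otimes V_t\xi . \tag{4.3}$$

These embeddings are consistent by (1.8). Let $K$ be their inductive limit. It is a separable infinite-dimensional Hilbert space in which the increasing subspaces $K_t$ have dense union. The identifications $\Gamma_s\otimes K_t=K_{s+t}$ respect (4.3). They therefore define unitaries $U_s:\Gamma_s\otimes K\to K$, and $U_{s+t}=U_s(\mathbf 1\otimes U_t)$.

We check that $U$ is a factorization. For $f\in\Gamma_s$ and $\xi\in H$, we have in $K_{s+t}$

$$S_t(f\otimes\xi)-f\otimes\xi=(\delta_t\otimes f-f\otimes\delta_t)\otimes\xi+f\otimes(\delta_t\otimes\xi-V_t\xi).$$

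As $t\to0$, the first term tends to zero by continuity of translation. The second tends to zero because

$$\|\delta_t\otimes\xi-V_t\xi\|^2=2\|\xi\|^2-2\operatorname{Re}\langle\xi,e^{tk^*}\xi\rangle .$$

Such vectors $f\otimes\xi$ are total, so $S_t\to\mathbf 1$ strongly. By Lemma 4.2, $\alpha_t(x)=U_t(\mathbf 1\otimes x)U_t^*$ is an $E_0$-semigroup cocycle conjugate to the CCR flow of rank $r$.

Next, $\alpha$ is a dilation of $P$. Indeed, $\alpha_t(p)$ is the projection onto $K_t\supseteq H$. For $x\in\mathcal B(H)$, the operator $\alpha_t(x)$ acts on $K_t$ as $\mathbf 1\otimes x$. Since $H$ is embedded in $K_t$ by $V_t$, (1.8) gives $p\alpha_t(x)p=P_t(x)$.

Finally, $\alpha$ is minimal. For $f\in\Gamma_s$ and $\xi,\eta,\zeta\in H$, (4.3) gives

$$\alpha_{s+t}(\zeta\eta^*)(f\otimes\xi)=f\otimes w_t^\omega\otimes\zeta,\qquad\text{where }\omega(x)=\langle x\xi,\eta\rangle .$$

Start in $K_0=H$ and iterate this formula. The closed span of the vectors $\alpha_{s_n}(x_n)\cdots\alpha_{s_1}(x_1)\xi$ then contains every $N_{t_1}\otimes\dots\otimes N_{t_n}\otimes H$. By Theorem 2.3 it contains every $K_t$, so it is all of $K$.

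The two facts quoted before the theorem complete the proof. ∎

**Remarks.** Theorems 3.1 and 4.1 together give $d_*(\alpha)=d_*(P)$ for unital semigroups with bounded generator, without the general index theorem of [3].

For $H=\mathbb C^n$, condition (1.2) forces $r\le n^2-1$. Each value in this range occurs: take $r$ linearly independent traceless matrices $v_j$, and put $k=-\frac12\sum v_jv_j^*$.
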